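\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal{O}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bB{\mathbf{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\Amp{\mathrm{Amp}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Bir{\mathrm{Bir}}
\newcommand\PsAut{\mathrm{PsAut}}
\newcommand\Eff{\mathrm{Eff}}
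\newcommand\Nef{\mathrm{Nef}}
\newcommand\Mov{\mathrm{Mov}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\newcommand\ol{\overline}
\newcommand\dto{\dashrightarrow}

\begin{document}

\title[Cones of divisors on fiber products]{Cones of divisors on fiber products and the Cone Conjecture for generalized Schoen varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute augmented base loci on a fiber product over a curve from those on its factors. We also show that a normal fiber product over $\PP^1$ is a Mori dream space up to a group action exactly when its factors are. We apply this to Schoen varieties with any number of factors and no genericity condition on the singular fibers; these need not be of Calabi--Yau type. Their effective, movable and nef cones have rational polyhedral fundamental domains. In the smooth case, so does the cone of divisors with base locus of codimension greater than $k$, for every $k$. This extends the theorem of Gachet, Lin and Wang on nef cones. An example shows that the statement can fail after a small resolution.
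\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cone Conjecture}
The cones of divisors of a Calabi--Yau variety are often not polyhedral. Morrison \cite{Mo93}, Kawamata \cite{Ka97} and Totaro \cite{To10} predicted that symmetries of the variety account for this. Write $\PsAut$ for the group of pseudo-automorphisms, and $\Nef^e$, $\ol{\Mov}{}^e$ for the intersections of the nef cone and the closed movable cone with the effective cone $\Eff$.

\begin{conjecture}[Kawamata--Morrison--Totaro]\label{conj}
Let $(X,\Delta)$ be a projective $\QQ$-factorial klt pair with $K_X+\Delta\equiv0$. The actions of $\Aut(X,\Delta)$ on $\Nef^e(X)$ and of $\PsAut(X,\Delta)$ on $\ol{\Mov}{}^e(X)$ have rational polyhedral fundamental domains.
\end{conjecture}

We study a longer sequence of cones. Let $n=\dim X$ and let $\bB(D)$ be the stable base locus of a class $D$. For $0\le k\le n$, put
\[
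\Mov_k(X)=\{D\in N^1(X)_\RR \mid \codim\bB(D)>k\}.
\]
Then $\Mov_0(X)=\Eff(X)$, and the closures of $\Mov_1(X)$ and $\Mov_n(X)$ are $\ol{\Mov}(X)$ and $\Nef(X)$. For $H\le\PsAut(X)$, let $H_k$ consist of the $g\in H$ such that $g$ and $g^{-1}$ are local isomorphisms at all points of codimension at most $k$. This group preserves $\Mov_k(X)$. We have $H_0=H_1=H$ and $H_n=H\cap\Aut(X)$.

\subsection{Cones of fiber products}
Let $\phi_i\colon W_i\to B$, for $1\le i\le r$, be surjective morphisms from projective varieties to a smooth curve. Assume that
\[
X=W_1\times_B\cdots\times_BW_r
\]
is integral. Denote by $p_i\colon X\to W_i$ and $\phi\colon X\to B$ the projections, and by $F_i$ and $F$ the fibers of $\phi_i$ and $\phi$ over a fixed point.

When $N^1(X)_\RR$ is spanned by pullbacks, Gachet, Lin and Wang show that the nef cone of $X$ is the sum of the nef cones of the factors. They observe that this fails for movable cones \cite[Theorem 1.4, Remark 3.8]{GLW}. Our first result gives a formula that applies in every codimension. For a class $D$ and a point $x\in X$, not necessarily closed, set
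\[
\tau_D(x)=\sup\{t\in\RR\mid x\notin\bB_+(D-tF)\}\in[-\infty,\infty),
\]
where $\bB_+$ is the augmented base locus. We use the same notation on $W_i$. Since $F$ is nef, $\bB_+(D)$ is the locus where $\tau_D\le0$.

\begin{theorem}\label{thm-add}
Let $D=\sum p_i^*D_i$ with $D_i\in N^1(W_i)_\RR$. For every $x\in X$,
\[
\tau_D(x)=\sum_{i=1}^r\tau_{D_i}(p_i(x)).
\]
\end{theorem}

\begin{corollary}\label{cor-mov}
Assume that the $\phi_i$ are fibrations, and that over each point of $B$ at most one of them has a reducible fiber. Put $\tau_j=\sup\{t\mid D_j-tF_j\text{ is big}\}$. Then $\sum p_i^*D_i$ is in the interior of $\ol{\Mov}(X)$ if and only if the $\tau_j$ are finite and, for every $i$, the class $D_i+(\sum_{j\ne i}\tau_j)F_i$ is in the interior of $\ol{\Mov}(W_i)$.
\end{corollary}

To control the boundaries of the cones and the birational models, we use the following notion.

\begin{definition}\label{def-dream}
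Let $X$ be a normal projective variety with $H^1(X,\OO_X)=0$, and let $G\le\PsAut(X)$. We call $X$ a \emph{$G$-dream space} if:
\begin{enumerate}
\item[(D1)] $\Eff(X)=G\cdot\Pi$ for some rational polyhedral cone $\Pi$;
\item[(D2)] for all effective Cartier divisors $L_1,\dots,L_m$, the ring
\[
R(X;L_1,\dots,L_m)=\bigoplus_{a\in\NN^m}H^0\Big(X,\sum a_jL_j\Big)
\]
is finitely generated.
\end{enumerate}
\end{definition}

For $G$ trivial and $X$ $\QQ$-factorial, these are the Mori dream spaces of \cite{HK00}.

\begin{theorem}\label{thm-transfer}
Let $\phi_i\colon W_i\to\PP^1$ be fibrations with $H^1(W_i,\OO_{W_i})=0$ whose fiber product $X$ is normal. Let $G_i\le\PsAut(W_i)$ be groups acting over $\PP^1$.
\begin{enumerate}
\item We have $\Pic(X)_\QQ=\sum p_i^*\Pic(W_i)_\QQ$ and $H^1(X,\OO_X)=0$.
\item The variety $X$ is a $(G_1\times\cdots\times G_r)$-dream space if and only if each $W_i$ is a $G_i$-dream space.
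\end{enumerate}
\end{theorem}

Nothing is assumed about canonical divisors, and the $\phi_i$ may share critical values. By Serre's criterion, $X$ is normal as soon as at most one fiber over each point is non-reduced.

\subsection{Cone Conjecture for generalized Schoen varieties}

\begin{definition}\label{def-schoen}
A \emph{Schoen factor} is a fibration $W\to\PP^1$, with fiber $F$ and with $W$ $\QQ$-factorial, of one of two types.
\begin{enumerate}
\item[(a)] $W$ is klt and rationally connected, and $-K_W-\varepsilon F$ is semiample for some rational $\varepsilon>0$. We let $\psi\colon W\to Y$ be the fibration defined by $-K_W$.
\item[(b)] $W$ is a Mori dream space. We let $\psi\colon W\to Y=W$ be the identity.
\end{enumerate}
In both cases put $G_W=\{g\in\PsAut(W)\mid\psi\circ g=\psi\}$. A \emph{generalized Schoen variety} is a normal fiber product of finitely many Schoen factors.
\end{definition}

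The Schoen varieties of \cite{GLW} have two factors of type (a), with $\varepsilon=1$. These factors are general pencils of ample divisors on Fano manifolds, with disjoint sets of critical values. The main result of \cite{GLW} is the nef part of Conjecture~\ref{conj} for those varieties. Definition~\ref{def-schoen} also allows varieties of positive Kodaira dimension: a normal fiber product of $r$ rational elliptic surfaces with sections has $K_X\sim(r-2)F$.

\begin{theorem}\label{main}
Let $X=W_1\times_{\PP^1}\cdots\times_{\PP^1}W_r$ be a generalized Schoen variety of dimension $n$. Let $G=\prod G_{W_i}$, and let $H$ be any group with $G\le H\le\PsAut(X)$.
\begin{enumerate}
\item The actions of $H$ on $\Eff(X)$ and $\ol{\Mov}{}^e(X)$, and of $H\cap\Aut(X)$ on $\Nef^e(X)$, have rational polyhedral fundamental domains. Each of these cones is generated by the rational points of its closure. Every nef line bundle on $X$ is semiample.
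\item If $X$ is smooth, the action of $H_k$ on $\Mov_k(X)$ has a rational polyhedral fundamental domain for every $0\le k\le n$.
\item If $X$ is $\QQ$-factorial, it has finitely many small $\QQ$-factorial modifications up to isomorphism, and {\rm(1)} holds for each of them.
\item The image of $G$ in $\GL(N^1(X)_\RR)$ has finite index in that of $\PsAut(X)$.
\item The group $G$ fixes every effective $\RR$-divisor $\Delta$ with $K_X+\Delta\equiv0$. Thus one can take $H=\PsAut(X,\Delta)$, whether or not $(X,\Delta)$ is klt.
\end{enumerate}
\end{theorem}

For factors of type (a) and dimension at least three, the proof uses the recent results of \cite{Op26,HJL26,Xu26}, which are stated in \S\ref{ssec-factor}. They are not needed for the other factors, nor for Theorems~\ref{thm-add} and~\ref{thm-transfer}.

Recall that a strict Calabi--Yau manifold is a simply connected projective manifold with trivial canonical bundle and $h^i(\OO_X)=0$ for $0<i<\dim X$. For these, no hypothesis on the factors is required.

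\begin{corollary}\label{cor-cy}
Let $X$ be a strict Calabi--Yau manifold which is the fiber product of two fibrations over a curve, both with positive-dimensional fibers. Then Theorem~\ref{main} applies to $X$. In particular, Conjecture~\ref{conj} holds for $X$ and for all of its minimal models.
\end{corollary}

Theorem~\ref{main} concerns Cartier divisors. When the factors share reducible fibers, $X$ can carry Weil divisors that are not $\QQ$-Cartier, and one may hope to include them by passing to a $\QQ$-factorialization. This is not possible in general.

\begin{proposition}\label{prop-counter}
There is a normal fiber product of three rational elliptic surfaces with a projective small resolution $\widehat X$ such that the action of $\PsAut(\widehat X)$ on $\Eff(\widehat X)$ has no rational polyhedral fundamental domain.
\end{proposition}

The fourfold $\widehat X$ has Kodaira dimension one, so it does not contradict Conjecture~\ref{conj}. We do not settle that conjecture for small resolutions of singular Calabi--Yau fiber products.

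\subsection{Relation to other work}

\subsubsection{Schoen varieties}
The construction is due to Schoen \cite{Sc88}. For his general threefolds, Namikawa \cite{Na91} determined the automorphisms and the minimal models, and Grassi and Morrison \cite{GM93} treated the nef cone. Gachet, Lin, Stenger and Wang treated the effective and movable cones of smooth Schoen threefolds \cite[Theorem 1.6]{GLSW}. They decompose the effective cone by splitting vector bundles on $\PP^1$ \cite[Proposition 7.1]{GLSW}, and Lemma~\ref{lem-sections} is their argument. A Lefschetz theorem for fiber products of Lefschetz fibrations with disjoint critical values is proved in \cite{Ch26}; compare Theorem~\ref{thm-transfer}(1).

\subsubsection{Rationally connected pairs}
Xu \cite{Xu26} deduces Conjecture~\ref{conj} for rationally connected pairs from the existence of good minimal models. For the varieties of \cite{GLW}, the effective and movable statements can also be obtained by combining his theorem with \cite{GLSW}. That route runs the minimal model program on $X$, and so requires a $\QQ$-factorial klt Calabi--Yau pair structure on $X$. Theorem~\ref{thm-transfer} removes this requirement.

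\subsubsection{Dream spaces and base loci}
Definition~\ref{def-dream} is a variant of the Morrison--Kawamata dream spaces of Choi, Li, Li and Zhou \cite{CLLZ}. The passage from the effective cone to the movable and nef cones follows \cite{LZ22,GLSW}. We adapt it to the intermediate cones, whose closures were studied by Payne \cite{Pa06} for toric varieties. We know of no earlier cone theorem for the groups $H_k$ with $1<k<n-1$. Harder--Narasimhan filtrations of direct images are a standard tool for asymptotic questions over a curve; see \cite{Ch10}.

\subsection{Structure of the paper}
Section~\ref{sec-prel} contains the convex geometry and the general properties of dream spaces. Theorems~\ref{thm-add} and~\ref{thm-transfer} are proved in Section~\ref{sec-prod}. Section~\ref{sec-schoen} studies Schoen factors and their fiber products. The remaining statements are proved in Section~\ref{sec-appl}.

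\section{Preliminaries}\label{sec-prel}

\subsection{Notations}
The ground field is $\CC$. A \emph{fibration} is a surjective morphism with connected fibers between normal projective varieties.

Let $X$ be a projective variety. The space $N^1(X)_\RR$ consists of the numerical classes of $\RR$-Cartier divisors. Such a divisor is \emph{effective} if it is a non-negative combination of effective Cartier divisors; on a normal variety this has the usual meaning. For $D\in N^1(X)_\RR$, the locus $\bB(D)$ is the intersection of the supports of the effective divisors of class $D$. It equals $X$ if there are none. The empty set has infinite codimension.

We have $\bB_+(D)=\bB(D-A)$ for every sufficiently small ample class $A$. Thus $x\notin\bB_+(D)$ exactly when $D$ is the sum of an ample class and an effective divisor avoiding $x$. This is an open condition on $D$. The interior of $\Mov_k(X)$ is given by $\codim\bB_+(D)>k$.

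Let $X$ be normal. We denote by $\PsAut(X)$ the group of birational self-maps that are isomorphisms in codimension one and map the group of $\QQ$-Cartier divisors onto itself. The last condition is automatic if $X$ is $\QQ$-factorial. This group acts on $N^1(X)_\RR$ and preserves the lattice of classes of $\QQ$-Cartier Weil divisors. Fundamental domains always refer to the image of a group in $\GL(N^1(X)_\RR)$.

If moreover $H^1(X,\OO_X)=0$, numerical and $\QQ$-linear equivalence agree for $\QQ$-Cartier $\QQ$-divisors. Finite generation of $R(X;L_1,\dots,L_m)$ is unaffected by replacing the $L_j$ with positive multiples \cite[\S1.1.2]{ADHL}. Hence (D2) extends to all Cartier divisors whose classes lie in $\Eff(X)$.

\subsection{Looijenga's results}
Let $C$ be a convex cone with non-empty interior $C^\circ$ in a real vector space with a lattice. Assume that $\ol C$ contains no line, and let $C^+$ be the cone generated by the rational points of $\ol C$. Let $\Gamma$ be a group of lattice automorphisms preserving $C$. The action is \emph{of polyhedral type} if $C^\circ\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset C^+$.

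\begin{proposition}\label{prop-looij}
Assume that the action is of polyhedral type, with $\Pi$ as above.
\begin{enumerate}
\item We have $\Gamma\cdot\Pi=C^+$, and the action on $C^+$ has a rational polyhedral fundamental domain.
\item The action on the dual cone is of polyhedral type.
\item The action on any face of $C^+$ of its stabilizer is of polyhedral type.
\item The group $\Gamma$ has finite index in every group $\Gamma'\supset\Gamma$ of lattice automorphisms preserving $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), see \cite[Proposition-Definition 4.1, Application 4.14]{Lo14} and \cite[Proposition 3.3]{GLSW}. Statement (3) is \cite[Proposition 3.6]{GLSW}.

For (4), take a primitive lattice vector $a\in C^\circ$. By the Siegel property \cite[Theorem 3.8]{Lo14}, only finitely many $\Gamma'$-translates of the ray through $a$ lie in $\Pi$. So $\Gamma'a$ is a finite union of $\Gamma$-orbits. The stabilizer of $a$ is finite, since it preserves the bounded open set $C^\circ\cap(a-C^\circ)$.
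\end{proof}

The next lemma is what makes finite generation pass to fiber products.

\begin{lemma}\label{lem-cyl}
Suppose that $(W,G)$ satisfies {\rm(D1)} and that $G$ fixes a rational class $F$. For every rational polyhedral cone $P\subset\Eff(W)$, the cone
\[
\widetilde P=(P+\RR F)\cap\ol{\Eff}(W)
\]
is rational polyhedral and contained in $\Eff(W)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-looij}(2), there are integral linear forms $\xi_1,\dots,\xi_s$ such that $\ol{\Eff}(W)$ is defined by the inequalities $g\xi_j\ge0$, for $g\in G$ and $1\le j\le s$. Let $D_1,\dots,D_m$ be integral generators of $P$, and fix $j$. By Dickson's lemma, the set
\[
\{(g\xi_j(D_1),\dots,g\xi_j(D_m))\mid g\in G\}\subset\NN^m
\]
has finitely many minimal elements for the product order. The value $g\xi_j(F)$ does not depend on $g$. Hence, on $P+\RR F$, finitely many of the inequalities $g\xi_j\ge0$ imply all the others. So $\widetilde P$ is rational polyhedral. It therefore lies in $\Eff(W)^+$, which equals $\Eff(W)$ by Proposition~\ref{prop-looij}(1).
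\end{proof}

\subsection{Dream spaces}
Let $X$ be a $G$-dream space of dimension $n$. A \emph{cell} is a rational polyhedral cone $C\subset\Eff(X)$ with non-empty interior and with the following property. There are a resolution $\mu\colon\widetilde X\to X$ and a linear map $D\mapsto E(D)$ to the $\RR$-divisors on $\widetilde X$ such that, for rational $D\in C$ and $m$ sufficiently divisible, $|m\mu^*D|$ has fixed part $mE(D)$ and free moving part.

\begin{lemma}\label{lem-cells}
\begin{enumerate}
\item Every rational polyhedral cone in $\Eff(X)$ is covered by finitely many cells.
\item The group $\PsAut(X)$ maps cells to cells.
\item A cell that meets $\Mov_k(X)^\circ$ is contained in $\Mov_k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enlarge the cone so that it is generated by effective Cartier divisors $L_j$ spanning $N^1(X)_\RR$. Their section ring is finitely generated. By \cite[\S4]{ELMNP} (see also \cite[Theorem 3.2]{KKL}), there is a resolution on which the moving parts of all sufficiently divisible multiples are free, and $\sum\RR_{\ge0}L_j$ has a finite rational polyhedral subdivision on whose cones the asymptotic fixed part is linear. This fixed part depends only on the numerical class. So those images of these cones in $N^1(X)_\RR$ that have non-empty interior are cells. They cover, because the other images lie in finitely many hyperplanes.

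(2) Let $g\in\PsAut(X)$, and choose resolutions $\mu,\nu\colon\widetilde X\to X$ with $\mu=g\circ\nu$. The systems $|m\mu^*D|$ and $|m\nu^*g^*D|$ have the same moving part. Their fixed parts differ by $m(\nu^*g^*D-\mu^*D)$, which is linear in $D$.

(3) Such a cell $C$ has a rational interior point $D\in\Mov_k(X)$. Since $E$ is linear and effective on $C$, the support of $E(D)$ contains that of $E(D')$ for each rational generator $D'$ of $C$. Taking images in $X$ gives $\bB(D')\subset\bB(D)$. We conclude by convexity of $\Mov_k(X)$.
\end{proof}

A birational self-map of a smooth variety is \emph{crepant} if it preserves the log discrepancies of all divisorial valuations.

\begin{lemma}\label{lem-overlap}
Let $g\in\PsAut(X)$ be such that $g^*\Mov_k(X)^\circ$ meets $\Mov_k(X)^\circ$. If $1<k<n$, assume that $X$ is smooth and $g$ is crepant. Then $g\in\PsAut(X)_k$.
\end{lemma}

\begin{proof}
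There is nothing to prove for $k\le1$. Choose a Cartier divisor $D$ such that $D$ and $g^*D$ both lie in $\Mov_k(X)^\circ$. If $k=n$, both are ample, so $g$ is an automorphism.

Let $1<k<n$, and consider $f\colon X\dto Z=\Proj R(X;D)$. It is an open immersion outside $\bB_+(D)$. Likewise, $f\circ g$ is an open immersion outside $\bB_+(g^*D)$. So both maps are local isomorphisms at all points of codimension at most $k$.

Let $x\in X$ have codimension $c$, with $1\le c\le k$. The valuation $v=\mathrm{ord}_x$ has log discrepancy $c$, hence so does $g_*v$. On a smooth variety, the log discrepancy is at least the codimension of the center. So the center $x'$ of $g_*v$ has codimension at most $k$. The points $f(x')$ and $(f\circ g)(x)$ coincide, as both are the center of $f_*g_*v$ on $Z$. Thus $g=f^{-1}\circ(f\circ g)$ is a local isomorphism at $x$. The same argument applies to $g^{-1}$.
\end{proof}

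\begin{proposition}\label{prop-dream}
Let $X$ be a $G$-dream space, let $G\le H\le\PsAut(X)$, and let $0\le k\le n$. If $1<k<n$, assume that $X$ is smooth and that the elements of $G$ are crepant. Then
\[
\Mov_k(X)=\Mov_k(X)^+=\ol{\Mov_k(X)}\cap\Eff(X),
\]
and the action of $H_k$ on this cone has a rational polyhedral fundamental domain.

If $X$ is $\QQ$-factorial, its small $\QQ$-factorial modifications are $G$-dream spaces, and they form finitely many isomorphism classes.
\end{proposition}

\begin{proof}
Put $\cK=\Mov_k(X)$. By (D1) and Lemma~\ref{lem-cells}, the $G$-translates of finitely many cells $C_j$ cover $\Eff(X)$. Whenever some translate of $C_j$ lies in $\cK$, replace $C_j$ by such a translate. Let $\Pi'\subset\cK$ be the cone generated by the $C_j$ that lie in $\cK$.

Let $D\in\cK^\circ$, say $D\in g^*C_j$ with $g\in G$. Then $g^*C_j\subset\cK$ by Lemma~\ref{lem-cells}(3), so $C_j\subset\Pi'$ by our choice. Lemma~\ref{lem-overlap} gives $g\in G_k$. Hence $\cK^\circ\subset G_k\cdot\Pi'\subset H_k\cdot\Pi'$. By Proposition~\ref{prop-looij}(1), we have $\cK^+=H_k\cdot\Pi'\subset\cK$, and the action on $\cK^+$ has a rational polyhedral fundamental domain.

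It remains to show that $\ol\cK\cap\Eff(X)\subset\cK^+$. Let $D$ be in the first cone and let $A$ be ample. The segment from $D$ to $D+A$ lies in a rational polyhedral subcone of $\Eff(X)$. So one cell contains $D+\delta A$ for a sequence of positive numbers $\delta$ tending to $0$. This cell contains $D$ and meets $\cK^\circ$. It therefore lies in $\cK$, and, being rational polyhedral, in $\cK^+$.

Finally, let $X$ be $\QQ$-factorial and let $f\colon X\dto X'$ be a small $\QQ$-factorial modification. It identifies divisors, their sections and pseudo-automorphisms, so $X'$ is a $G$-dream space. Some $g^*C_j$ meets $f^*\Amp(X')$. It lies in $f^*\Nef(X')$, by Lemma~\ref{lem-cells}(3) applied to $X'$. Thus $X'\simeq\Proj R(X;D_j)$, where $D_j$ is any fixed Cartier divisor in $C_j^\circ$. There are finitely many indices $j$.
\end{proof}

\section{The cones of a fiber product over a curve}\label{sec-prod}

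The morphisms $\phi_i$ are flat, hence so are the $p_i$. For line bundles $L_i$ on $W_i$, the sheaves $\cE_i=\phi_{i*}L_i$ are locally free. Flat base change and the projection formula give
\begin{equation}\label{eq-tensor}
\phi_*\Big(\bigotimes p_i^*L_i\Big)=\cE_1\otimes\cdots\otimes\cE_r.
\end{equation}

\subsection{Base loci}

\begin{proof}[Proof of Theorem~\ref{thm-add}]
Put $w_i=p_i(x)$. If $t_i<\tau_{D_i}(w_i)$, then $D_i-t_iF_i\equiv A_i+\Theta_i$, with $A_i$ ample and $\Theta_i$ effective and avoiding $w_i$. The class $\sum p_i^*A_i$ is ample, and $\sum p_i^*\Theta_i$ avoids $x$. So $\tau_D(x)\ge\sum t_i$, which proves one inequality.

For the other, note that $\tau_{D-tF}=\tau_D-t$. It thus suffices to show that
\[
x\notin\bB_+(D)\quad\Longrightarrow\quad\sum\tau_{D_i}(w_i)\ge0.
\]
Choose small ample classes $A_i$ such that the $D_i-A_i$ are rational and $x$ lies outside $\bB_+(\sum p_i^*(D_i-A_i))$. Multiply all classes by a suitable positive integer. We may then assume that $D_i-A_i$ is the class of a line bundle $L_i$, and that $\bigotimes p_i^*L_i$ has a section $s$ with $s(x)\ne0$.

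For a vector bundle $\cE$ on $B$, let $\cE^{\ge\mu}$ be the largest step of its Harder--Narasimhan filtration whose slopes are all at least $\mu$. Every global section of $\cE$ lies in $\cE^{\ge0}$. Tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL10}. So, under \eqref{eq-tensor}, $s$ is a section of
\[
(\cE_1\otimes\cdots\otimes\cE_r)^{\ge0}=\sum_{\mu_1+\cdots+\mu_r\ge0}\cE_1^{\ge\mu_1}\otimes\cdots\otimes\cE_r^{\ge\mu_r}.
\]
Since $s(x)\ne0$, one of these summands generates $\bigotimes p_i^*L_i$ at $x$. For this summand, each evaluation map $\phi_i^*\cE_i^{\ge\mu_i}\to L_i$ is surjective at $w_i$.

Fix $b\in B$ and a rational number $t<\mu_i$. For $m$ sufficiently divisible, all slopes of $\mathrm{Sym}^m(\cE_i^{\ge\mu_i})\otimes\OO_B(-mtb)$ are at least $m(\mu_i-t)$. This bundle is therefore globally generated for large $m$. Hence $w_i\notin\bB(L_i-tF_i)$, and so $w_i\notin\bB_+(D_i-tF_i)$. It follows that $\tau_{D_i}(w_i)\ge\mu_i$, and we conclude by summing over $i$.
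\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mov}]
A class $D$ is in the interior of the movable cone exactly when $\tau_D>0$ at all points of codimension at most one. The number $\tau_j$ is the value of $\tau_{D_j}$ at the generic point of $W_j$, and is its maximum. It is also the value at the generic point of any irreducible fiber. Indeed, a multiple of that fiber can be moved from the effective part of a decomposition to the ample part.

Let $x\in X$ have codimension at most one. If $x$ lies over the generic point of $B$, then all but at most one of the $p_j(x)$ are the generic points of the $W_j$. Otherwise, all but at most one of them are generic points of irreducible fibers. In both cases, Theorem~\ref{thm-add} gives
\[
\tau_D(x)=\tau_{D_i}(w)+\sum_{j\ne i}\tau_j
\]
for some $i$ and some $w\in W_i$ of codimension at most one. This proves sufficiency.

Conversely, given such $i$ and $w$, flatness of $p_i$ provides a point $x$ over $w$ of the same codimension. Then $\tau_D(x)\le\tau_{D_i}(w)+\sum_{j\ne i}\tau_j$, which proves necessity.
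\end{proof}

\subsection{The Picard group}
From now on $B=\PP^1$, and we are in the setting of Theorem~\ref{thm-transfer}. Fibers over $b\in\PP^1$ are indicated by a subscript.

\begin{proof}[Proof of Theorem~\ref{thm-transfer}(1)]
It is enough to prove the decomposition. Indeed, it makes $\Pic(X)_\QQ$ finite-dimensional, so $\Pic^0(X)=0$ and $H^1(X,\OO_X)=0$. The partial fiber products are normal, since $X$ is faithfully flat over them. By induction we may thus assume $r=2$.

Let $L$ be a line bundle on $X$. By the K\"unneth formula, the section of $R^2\phi_*\QQ$ defined by $c_1(L)$ has a component
\[
c\in H^0(\PP^1,R^1\phi_{1*}\QQ\otimes R^1\phi_{2*}\QQ).
\]

\emph{Step 1: $c=0$.}
Let $b\in\PP^1$ and let $t\ne b$ be close to $b$. We first check that the specialization map $H^1(W_{i,b},\QQ)\to H^1(W_{i,t},\QQ)$ is injective. Let $N\subset W_i$ be the preimage of a small disc around $b$. Then $N$ retracts onto $W_{i,b}$, and $N^*=N\setminus W_{i,b}$ is a topological bundle over the punctured disc with connected fiber $W_{i,t}$. A small loop around a component of $W_{i,b}$ has non-zero winding number in the punctured disc. So this loop and $H_1(W_{i,t},\QQ)$ generate $H_1(N^*,\QQ)$. The loop is contractible in $N$, and $\pi_1(N^*)\to\pi_1(N)$ is onto because $N$ is normal. Hence $H_1(W_{i,t},\QQ)\to H_1(N,\QQ)$ is onto, as required.

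Let $V_b\subset H^1(W_{1,b},\QQ)$ be the smallest subspace with $c_b\in V_b\otimes H^1(W_{2,b},\QQ)$. Both specialization maps are injective, and their tensor product sends $c_b$ to $c_t$. So the first one maps $V_b$ isomorphically onto $V_t$. The $V_b$ therefore form a local system on the whole of $\PP^1$, that is, a constant subsheaf of $R^1\phi_{1*}\QQ$.

Now $H^1(W_1,\QQ)=0$ by the exponential sequence, and $H^2(\PP^1,\QQ)\to H^2(W_1,\QQ)$ is injective. The Leray sequence gives $H^0(\PP^1,R^1\phi_{1*}\QQ)=0$. So all $V_b$ vanish, and $c=0$.

\emph{Step 2: the decomposition.}
For general $t$, the fibers $W_{i,t}$ are normal. The morphism $W_{1,t}\to\Pic(W_{2,t})$ defined by $L$ takes values in a translate of an abelian variety. It acts on rational first homology by $c_t=0$, so it is constant. Hence $L|_{X_t}$ is an exterior tensor product.

Choose smooth projective curves $C_i\to W_i$, of degree $e_i>0$ over $\PP^1$. The projection $W_1\times_{\PP^1}C_2\to W_1$ is finite and flat of degree $e_2$. Let $L_1\in\Pic(W_1)_\QQ$ be $1/e_2$ times the norm of the pullback of $L$ to $W_1\times_{\PP^1}C_2$. Define $L_2$ symmetrically, and put
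\[
M=L-p_1^*L_1-p_2^*L_2.
\]
Norms commute with base change, so $e_1e_2M$ is trivial on the general fiber of $\phi$. Thus $M$ is $\QQ$-linearly equivalent to a divisor supported in fibers.

For any $b$, any curve $\gamma\subset W_{1,b}$ and any $w\in W_{2,b}$, we have $L_1\cdot\gamma=L\cdot(\gamma\times\{w\})$, because $W_{2,b}$ is connected. The same holds for $L_2$. Since $c_b=0$, it follows that $M$ has degree zero on every curve in $X_b$. By Zariski's lemma, $M$ is $\QQ$-linearly equivalent to a multiple of $F=p_1^*F_1$.
\end{proof}

\subsection{Finite generation}

\begin{lemma}\label{lem-sections}
For Cartier divisors $L_i$ on $W_i$, the multiplication map
\[
\bigoplus_{t\in\ZZ^r,\ \sum t_i=0}\ \bigotimes_{i=1}^rH^0(W_i,L_i+t_iF_i)\longrightarrow H^0\Big(X,\sum p_i^*L_i\Big)
\]
is surjective. Consequently, $\Eff(X)=\sum p_i^*\Eff(W_i)$.
\end{lemma}

\begin{proof}
Split each $\cE_i$ into line bundles. By \eqref{eq-tensor}, the target is the direct sum of the spaces $H^0(\PP^1,\OO(a_1+\cdots+a_r))$, with $\OO(a_i)$ running over the summands of $\cE_i$. Such a space is reached by taking $t_i=-a_i$ for $i\ge2$ and $t_1=a_2+\cdots+a_r$. The last assertion follows with Theorem~\ref{thm-transfer}(1).
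\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}(2)]
Put $G=\prod G_i$. Since the $p_i$ are flat, each $g=(g_i)\in G$ acts on $X$ as an isomorphism in codimension one, and $g^*p_i^*=p_i^*g_i^*$. By part (1), $g$ preserves $\QQ$-Cartier divisors. So $G\le\PsAut(X)$.

Assume that each $W_i$ is a $G_i$-dream space, with $\Eff(W_i)=G_i\cdot\Pi_i$. Lemma~\ref{lem-sections} gives $\Eff(X)=G\cdot\sum p_i^*\Pi_i$, which is (D1).

For (D2), let $L_1,\dots,L_m$ be effective Cartier divisors on $X$. After taking multiples, we can write $L_j\sim\sum_ip_i^*L_{ij}$ with $L_{ij}$ effective and Cartier. Consider the rings
\[
R_i=\bigoplus_{(a,t)\in\NN^m\times\ZZ}H^0\Big(W_i,\sum_ja_jL_{ij}+tF_i\Big).
\]
Let $P_i$ be the cone generated by $L_{i1},\dots,L_{im}$, and let $\widetilde P_i$ be as in Lemma~\ref{lem-cyl}. The non-zero graded pieces of $R_i$ have degrees in the monoid
\[
\Big\{(a,t)\in\NN^m\times\ZZ\ \Big|\ \sum_ja_jL_{ij}+tF_i\in\widetilde P_i\Big\}.
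\]
By Lemma~\ref{lem-cyl} and Gordan's lemma, this monoid has finitely many generators, and the corresponding divisors have classes in $\Eff(W_i)$. The ring $R_i$ is a quotient of the section ring of these divisors. So it is finitely generated, by (D2) for $W_i$.

Let $R\subset R_1\otimes_\CC\cdots\otimes_\CC R_r$ be the sum of the pieces of degree $((a,t_1),\dots,(a,t_r))$ with $\sum t_i=0$. This is the ring of invariants of a torus, so it is finitely generated. By Lemma~\ref{lem-sections}, it surjects onto $R(X;L_1,\dots,L_m)$. This proves (D2).

Conversely, assume that $X$ is a $G$-dream space, with $\Eff(X)=G\cdot\Pi$. Since $p_{i*}\OO_X=\OO_{W_i}$, pullback preserves spaces of sections. This gives (D2) for $W_i$. It also shows that the rational polyhedral cone $\Pi_i=(p_i^*)^{-1}\Pi$ lies in $\Eff(W_i)$. Finally, $g^*p_i^*=p_i^*g_i^*$ gives $\Eff(W_i)=G_i\cdot\Pi_i$.
\end{proof}

\begin{example}
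Let $W_i$ be the blow-up of $\PP^{m_i}$, with $m_i\ge3$, along the base locus of a general pencil of hypersurfaces of any degree. Let $E_i$ be the exceptional divisor. The cone $\Eff(W_i)$ is generated by $F_i$ and $E_i$, and $\Nef(W_i)$ by the semiample classes $F_i$ and $E_i+F_i$. For pencils in general position, $X$ is smooth, and it is a Mori dream space by Theorem~\ref{thm-transfer}.

For $a>0$, the function $\tau_{aE_i}$ equals $-a$ on $E_i$ and $0$ elsewhere. By Theorem~\ref{thm-add}, the class $sF+\sum a_ip_i^*E_i$ lies in $\Mov_k(X)^\circ$ exactly when all $a_i$ are positive and
\[
\sum_{i\in I}a_i<s\qquad\text{for every }I\subset\{1,\dots,r\}\text{ with }|I|\le k.
\]
So the cones $\Mov_0(X),\dots,\Mov_r(X)$ are pairwise distinct. The movable cone is the cone over a cube, and the nef cone is the cone over a simplex.
\end{example}

\section{Generalized Schoen varieties}\label{sec-schoen}

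\subsection{The factors}\label{ssec-factor}
We use the following results.
\begin{enumerate}
\item[(i)] Every projective log canonical pair with real boundary and pseudo-effective log canonical divisor has a good minimal model. This is \cite[Theorem 11.1]{Op26}; another proof is given in \cite[Theorem 1.1]{HJL26}.
\item[(ii)] Given (i), Conjecture~\ref{conj} holds when the variety is rationally connected \cite[Theorem 1.3]{Xu26}.
\item[(iii)] Given (i), the movable part of Conjecture~\ref{conj} for a pair $(W,\Delta)$ is equivalent to the existence of a rational polyhedral fundamental domain for $\PsAut(W,\Delta)$ on $\Eff(W)$ \cite[Theorem 1.4]{GLSW}.
\item[(iv)] Given (i), the adjoint ring $R(W;K_W+\Delta_1,\dots,K_W+\Delta_m)$ is finitely generated whenever the $(W,\Delta_j)$ are projective klt pairs with rational boundaries \cite[Theorem 8.10]{DHP}.
\end{enumerate}
They are applied only to the factors, in the next proof. For surfaces, (i) is classical and (ii) is due to Totaro \cite{To10}.

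\begin{proposition}\label{prop-factor}
Let $W\to\PP^1$ be a Schoen factor. Then $W\to\PP^1$ factors through $\psi\colon W\to Y$, and $W$ is a $G_W$-dream space.
\end{proposition}

\begin{proof}
Both assertions are clear in type (b), so let $W$ be of type (a). The divisor $-K_W$ is the sum of the nef divisors $-K_W-\varepsilon F$ and $\varepsilon F$. So every curve contracted by $\psi$ has degree zero on $F$, which gives the factorization. We have $H^1(W,\OO_W)=0$, since $W$ is klt and rationally connected.

Choose $m$ such that $-mK_W\sim\psi^*A$ with $A$ very ample. Let $N=\dim|A|+2$, take general members $B_1,\dots,B_N$ of $|-mK_W|$, and put $\Delta=\frac1{mN}\sum B_j$. Then $(W,\Delta)$ is klt and $K_W+\Delta\sim_\QQ0$. By (ii) and (iii), (D1) holds for $\PsAut(W,\Delta)$.

The subgroup preserving each component of $\Delta$ has finite index. So (D1) also holds for it, after replacing $\Pi$ by the cone generated by finitely many translates. This subgroup acts projectively on $|-mK_W|$ and fixes the $N$ general points $B_j$. It thus acts trivially there, and is contained in $G_W$. This proves (D1).

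If $L_j$ is an effective Cartier divisor and $\delta>0$ is small and rational, then $(W,\Delta+\delta L_j)$ is klt and $K_W+\Delta+\delta L_j\sim_\QQ\delta L_j$. So (D2) follows from (iv).
\end{proof}

\subsection{The fiber product}
Let $X$ be a normal fiber product of fibrations $W_i\to\PP^1$ with $W_i$ $\QQ$-factorial. Outside a subset of codimension two, $X$ lies in the product of the smooth loci of the $W_i$. There it is the flat pullback of the small diagonal of $(\PP^1)^r$. Adjunction gives
\begin{equation}\label{eq-K}
K_X\sim\sum p_i^*K_{W_i}+(2r-2)F.
\end{equation}

\begin{lemma}\label{lem-crepant}
Let $X$ and $G$ be as in Theorem~\ref{main}. Then $G$ fixes every effective $\RR$-divisor $\Delta$ with $K_X+\Delta\equiv0$. If $X$ is smooth, the elements of $G$ are crepant.
\end{lemma}

\begin{proof}
Let $\psi_i\colon W_i\to Y_i$ be as in Definition~\ref{def-schoen}. Let $\Psi\colon X\to Y$ be the Stein factorization of $X\to\prod Y_i$. By Proposition~\ref{prop-factor}, the non-empty fibers of the latter map are products of fibers of the $\psi_i$, hence connected. So $Y\to\prod Y_i$ is injective, and $\Psi\circ g=\Psi$ for all $g\in G$. By \eqref{eq-K}, we have $K_X\sim_\QQ\Psi^*M$ for some $\QQ$-Cartier divisor $M$ on $Y$.

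The divisor $\Delta$ is a convex combination of effective $\QQ$-divisors that are numerically, hence $\QQ$-linearly, equivalent to $-K_X$. Each of them is a pullback from $Y$, so it is fixed by $G$.

Let $X$ be smooth and $g\in G$. Choose resolutions $\mu,\nu\colon\widetilde X\to X$ with $\mu=g\circ\nu$. Then $\mu^*K_X\equiv\nu^*K_X$, since $\Psi\circ\mu=\Psi\circ\nu$. The relative canonical divisors of $\mu$ and $\nu$ thus differ by a numerically trivial exceptional divisor. It vanishes by the negativity lemma.
\end{proof}

\section{Application to the Cone Conjecture}\label{sec-appl}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop-factor}, each $G_{W_i}$ acts over $\PP^1$ and $W_i$ is a $G_{W_i}$-dream space. By Theorem~\ref{thm-transfer}, $X$ is a $G$-dream space.

Statement (1) is Proposition~\ref{prop-dream} for $k=0,1,n$. In particular, a nef line bundle lies in $\Nef(X)^+=\Mov_n(X)$, so it is semiample. Statement (2) follows from the same proposition and Lemma~\ref{lem-crepant}. Statement (3) follows from the last part of Proposition~\ref{prop-dream}, by applying the first part to each modification. Statement (4) is Proposition~\ref{prop-looij}(4) for the cone $\Eff(X)$. Statement (5) is contained in Lemma~\ref{lem-crepant}.
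\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-cy}]
Write $X=W_1\times_BW_2$. We have $B=\PP^1$ because $H^1(X,\OO_X)=0$. The $W_i$ are smooth because the $p_i$ are faithfully flat. By \eqref{eq-K}, we have $p_1^*K_{W_1}\equiv-p_2^*K_{W_2}-2F$. Restrict this to $W_1\times_{\PP^1}C$, for a curve $C\subset W_2$ dominating $\PP^1$. We obtain $K_{W_1}\equiv cF_1$ with $c\in\QQ$.

A variety dominated by a strict Calabi--Yau manifold of larger dimension is rationally connected \cite[Theorem 14]{KL09}. So $W_1$ is rationally connected. This forces $c<0$ and $K_{W_1}\sim_\QQ cF_1$. Thus $W_1$ is a Schoen factor of type (a), and so is $W_2$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-counter}]
We use the Calabi--Yau threefolds of Hulek and Verrill \cite{HV05}, which are birational to fiber products in several ways.

\emph{Step 1: the construction.}
Fix general $a_1,\dots,a_6\in\CC^*$. For a three-element subset $I\subset\{1,\dots,6\}$, put
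\[
\lambda_I=\Big(\sum_{j\in I}x_j\Big)\Big(\sum_{j\in I}\frac{a_j}{x_j}\Big).
\]
This function defines a pencil of plane cubics, hence a rational elliptic surface $S_I\to\PP^1$. It has a fiber of type $\mathrm I_6$ at $\infty$, one of type $\mathrm I_2$ at $0$, and four nodal fibers at the points $(\sum_{j\in I}\pm\sqrt{a_j})^2$. By the Shioda--Tate formula, its Mordell--Weil group has rank $8-5-1=2$.

Consider the threefold
\[
U=\Big\{x\in(\CC^*)^6/\CC^*\ \Big|\ \sum x_j=\sum a_j/x_j=0\Big\}.
\]
On $U$ we have $\lambda_I=\lambda_{I^c}$, and the induced map $U\dto S_I\times_{\PP^1}S_{I^c}$ is birational. Its inverse rescales the coordinates indexed by $I^c$ so that $\sum x_j=0$.

Take $I=\{1,2,3\}$. The singularities of $S_I\times_{\PP^1}S_{I^c}$ are nodes over $0$ and $\infty$. Blowing up the components of these two fibers one after another gives a projective small resolution $V$, as in \cite{Sc88}. We have $K_V\sim0$, so $\Bir(V)=\PsAut(V)$.

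Let $S\to\PP^1$ be a rational elliptic surface with a section and irreducible fibers, whose critical values avoid the ten critical values of $V\to\PP^1$. Then $\widehat X=V\times_{\PP^1}S$ is a projective small resolution of $S_I\times_{\PP^1}S_{I^c}\times_{\PP^1}S$. By \eqref{eq-K}, we have $K_{\widehat X}\sim F$. So $\PsAut(\widehat X)$ fixes the class of $F$.

\emph{Step 2: the fiber class $F_V$ of $V$ has an infinite orbit under $\Bir(V)$.}
Let $J=\{1,2,4\}$. Translations by non-torsion sections of $S_J$ and $S_{J^c}$ generate a subgroup $T\simeq\ZZ^2$ of $\Bir(U)=\Bir(V)$. Suppose that the orbit of $F_V$ is finite. Then a finite index subgroup of $T$ preserves the pencil $|F_V|$, and so acts on its base $\PP^1$. It permutes the ten critical values, since these are the points around which the first cohomology of the fibers has non-trivial monodromy. Hence a finite index subgroup of $T$ fixes the function $\lambda_I$.

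The orbits of this subgroup are dense in a very general fiber of $\lambda_J$. So $\lambda_I$ and $\lambda_J$ are algebraically dependent on $U$. However, the projection $(x_1:x_2:x_3:x_4)\colon U\to\PP^3$ is dominant. On $\PP^3$, the function $\lambda_I$ depends on $x_3$, while the non-constant function $\lambda_J$ does not. This is a contradiction.

\emph{Step 3: conclusion.}
Suppose that the action of $\PsAut(\widehat X)$ on $\Eff(\widehat X)$ has a rational polyhedral fundamental domain. Then $\Eff(\widehat X)=\Eff(\widehat X)^+$. Let $p\colon\widehat X\to V$ be the projection. The classes of degree zero on a general fiber of $p$ form a face of $\Eff(\widehat X)$. By Lemma~\ref{lem-sections}, and since $S$ has irreducible fibers, this face is $p^*\Eff(V)$.

As $p$ has a section, the lattice $p^*N^1(V)$ is saturated in $N^1(\widehat X)$. So the stabilizer of this face induces a subgroup $\Gamma\le\GL(N^1(V))$, which fixes $F_V$. By Proposition~\ref{prop-looij}(3), its action on $\Eff(V)$ is of polyhedral type. By Proposition~\ref{prop-looij}(4), $\Gamma$ has finite index in the group generated by $\Gamma$ and the image of $\Bir(V)$. The $\Bir(V)$-orbit of $F_V$ is then finite, contrary to Step~2.
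\end{proof}

\end{document}
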